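\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\St}{{\bf S}_3}
\newcommand{\Dt}{{\bf D}_2}
\newcommand{\Af}{{\bf A}_4}
\newcommand{\G}[1]{\Gamma_{#1}}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rC}{\mathsf{C}}
\newcommand{\rD}{\mathsf{D}}
\newcommand{\rE}{\mathsf{E}}
\newcommand{\rI}{\mathsf{I}}
\newcommand{\rL}{\mathsf{L}}
\newcommand{\rP}{\mathsf{P}}
\newcommand{\rT}{\mathsf{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Integral cohomology of eight Bianchi groups]{A Short Calculation of the Integral Cohomology Rings of Eight Bianchi Groups}
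\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Berkove's description of the integral cohomology rings of the Bianchi groups $\Gamma_d$, $d=1,2,3,5,6,7,10,11$, and correct its arXiv version in three places. The proof uses one Mayer--Vietoris sequence for a graph of finite groups and a parity count in degree three.
\end{abstract}

\maketitle

\section{Introduction}

Products in the cohomology of an infinite group are easy to compute when they are detected on finite subgroups. The Bianchi groups $\Gamma_d=PSL_2(\mathcal O_d)$, where $\mathcal O_d$ is the ring of integers of $\Q(\sqrt{-d})$, come close to this situation. Berkove \cite{Be2} calculated the rings $H^*(\Gamma_d;\Z)$ for $d=1,2,3,5,6,7,10,11$. He applied the Bockstein spectral sequence to the mod-2 rings of his earlier paper \cite{Be1}, searched for relations degree by degree, and followed the remaining classes through successive amalgamated products and HNN extensions. The additive structure was computed by Schwermer and Vogtmann \cite{S-V} in the Euclidean cases, and again by Rahm and Fuchs \cite{R-F} for $d=5,6,10$. The work closest to ours in method is Rahm's torsion subcomplex reduction \cite{R1,R2}, which develops ideas of Soul\'e \cite{So} and Brown \cite[X.7]{Br}. It expresses the cohomology in degrees above two through small graphs of finite groups. The reduction in Lemma \ref{pieces} is a case of his, and the graphs that we meet all appear in his work.

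Here we obtain the eight integral rings in all degrees, with complete presentations. We start from the same group-theoretic data as Berkove: the decompositions of Fine \cite{F} and Fl\"oge \cite{Fl}, and a fundamental domain for $d=3$. The exact sequence (\ref{MV}) and its product rule are also tools of his. The simplification is to apply that sequence to a single graph of finite groups, with edge groups of prime order, which differs from the classifying space only by cells of dimension at most two. In the hardest cases restriction to the vertex groups then has a kernel of order two, and a parity count settles the extension. We need no spectral sequence, no mod-2 ring of a Bianchi group, no cohomology of the intermediate groups, and no search for relations. For example, the 2-primary cohomology of $\Af*_{\Z/2}\Af$, which has a table of eleven relations in \cite{Be2}, arises from that of $\Af$ by adjoining one class $t$ with $4t=0$ and $t^2=wt$.

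Three assertions in the arXiv version of \cite{Be2} are false as printed, and we prove corrected forms of them. They concern products with the class of order four, two products with classes of degree one when $d=5,10$, and the group $H^2(\G{10};\Z)$. Remark \ref{compare} gives the details. All our comparisons are with that version; we have not checked the journal version.

Section 2 reduces the problem to graphs of finite groups, and Section 3 computes the rings of the graphs that occur. Section 4 treats $\G2$ and $\G6$, and Section 5 treats the other six groups.

\section{Background}

Coefficients are in $\Z$ unless they are shown. Rings are graded-commutative. A subscript on a generator gives its degree and is usually dropped afterwards. The subscript $(\ell)$ denotes the $\ell$-primary part of a finite abelian group. The finite groups that we use are $\Z/2$, $\Z/3$, the Klein four-group $\Dt$, the symmetric group $\St$ and the alternating group $\Af$.

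Consider a finite graph with such a group $G_v$ at each vertex and a group $C_e$ of order 2 or 3 on each edge, embedded in the groups at its two ends. Let $Y$ be the space obtained by gluing the cylinders $BC_e\times[0,1]$ to the spaces $BG_v$. With any constant coefficients there is a Mayer--Vietoris sequence
\begin{equation}\label{MV}
\bigoplus_e H^{k-1}(C_e)\xrightarrow{\delta}H^k(Y)\xrightarrow{\rho}
\bigoplus_v H^k(G_v)\xrightarrow{\alpha}\bigoplus_e H^k(C_e).
\end{equation}
Here $\rho$ is restriction, hence multiplicative, and $\alpha$ is the difference of the restrictions from the two ends of each edge. The coboundary obeys the usual product rule \cite[5.6]{Sp}:
\begin{equation}\label{prod}
\delta\big((f_e)_e\big)\,u=\pm\,\delta\big((f_e\cdot u|_{C_e})_e\big).
\end{equation}
The groups $H^k(Y)$ are finite for $k\ge2$. Since $H^1(C_e)=0$, the group $H^2(Y)$ consists of the families of characters $G_v\to\Q/\Z$ that agree along the edges.

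\begin{definition}
A group $\Gamma$ is \emph{assembled} from the finite groups $G_v$ if it is obtained from them by finitely many amalgamated products and HNN extensions, each over a free product of finitely many (possibly zero) copies of $\Z/2$, $\Z/3$ and $\Z$. We write $z$ for the total number of factors $\Z$ used.
\end{definition}

At each stage every element of finite order is conjugate into some $G_v$ \cite{Se}. Each finite free factor therefore contributes a relation
\[
T^{-1}(hch^{-1})T=h'c'h'^{-1},\qquad c\in G_v,\quad c'\in G_{v'},
\]
where $T$ is the stable letter, or $T=1$ for an amalgamated product. We record this as an edge $e$ from $v$ to $v'$ that identifies $c_e=c$ with $c'$. Its \emph{label} is $g_e=h^{-1}Th'$, and we write $c\xrightarrow{g_e}c'$. The factors $\Z$ contribute no edges. Let $Y$ be the space of the resulting graph, which may be disconnected.

\begin{lemma}\label{model}
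There is a $K(\Gamma,1)$ obtained from $Y$ by attaching finitely many cells of dimension at most two. Hence $H^k(\Gamma)\to H^k(Y)$ is bijective for $k\ge3$ and surjective for $k=2$. A class $\xi\in H^1(\Gamma)=\Hom(\Gamma,\Z)$ restricts to $\pm\delta\big((\xi(g_e))_e\big)$.
\end{lemma}

\begin{proof}
We build the space in stages, keeping a path from the base point to each $BG_v$. Let $H$ be the free product used at the next stage. As its classifying space take a base point, a circle for each factor $\Z$, and, for each finite factor $C$, a copy of $BC$ joined to the base point by an arc. Suppose an embedding of $H$ sends the generator of $C$ to $hch^{-1}$, with $c\in G_v$. We realize this by mapping $BC$ into $BG_v$, and mapping the arc to the loop $h$ followed by the chosen path to $BG_v$.

Attach $BH\times[0,1]$ along two maps of this kind. The result is a classifying space for the amalgamated product or HNN extension, because a graph of aspherical spaces with $\pi_1$-injective attaching maps is aspherical \cite[Theorem 1B.11]{H}. Apart from the cylinders $BC\times[0,1]$, which belong to $Y$, we have attached the product of a finite graph with an interval. The square over the arc shows that the new edge, closed up by the chosen paths, represents $h^{-1}Th'$. This gives the last assertion.
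\end{proof}

\begin{lemma}\label{low}
Suppose that every defining relator becomes freely trivial when the elements of the $G_v$ are set equal to $1$. Then:
\begin{enumerate}
\item[(a)] $H^1(\Gamma)$ has a basis dual to the stable letters, and $H^1(\Gamma)\cdot H^1(\Gamma)=0$.
\item[(b)] $H^2(\Gamma)$ has rank $z$. Its torsion subgroup maps isomorphically onto the group of those families of characters in $H^2(Y)$ that respect the $z$ relations coming from the factors $\Z$.
\item[(c)] The kernel of $H^2(\Gamma)\to H^2(Y)$ annihilates $H^{>0}(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the number of stable letters. Every class of degree one is pulled back from the free group on these letters, which proves (a).

We next count Euler characteristics of rational cohomology. Each $G_v$ contributes $1$. Each stage contributes $-1$, and a further $1$ for each of its factors $\Z$. There is one amalgamated product fewer than there are groups $G_v$, so the total is $1-N+z$. By (a) and Lemma \ref{model}, $H^2(\Gamma)$ has rank $z$. Moreover $\Gamma^{\rm ab}=\Z^N\oplus F$, where $F$ is the quotient of $\bigoplus G_v^{\rm ab}$ by the abelianized relations. The torsion of $H^2(\Gamma)$ is $\Ext(\Gamma^{\rm ab},\Z)=\Hom(F,\Q/\Z)$, which proves (b).

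The products in (c) restrict to zero on $Y$ and have degree at least three, so they vanish by Lemma \ref{model}.
\end{proof}

We now separate the primes. For $\ell=2$ or $3$, delete the vertices and edges whose groups have order prime to $\ell$. Replace each $\St$ (if $\ell=2$) or each $\Af$ (if $\ell=3$) by a Sylow subgroup $\Z/\ell$, and conjugate the adjacent edge groups into it. This does not change the integers $\xi(g_e)$. The components of the resulting space map to $Y$, and we call them the \emph{$\ell$-pieces}. Up to homotopy, a vertex with group $\Z/\ell$ may be erased if it merely subdivides an edge, and may be removed with its edge if it has valence one.

\begin{lemma}\label{pieces}
Restriction identifies $H^{\ge2}(Y)$ with the product of the rings $H^{\ge2}(Z)_{(\ell)}$, taken over $\ell=2,3$ and all $\ell$-pieces $Z$.
\end{lemma}

\begin{proof}
In positive degrees the deleted groups have no $\ell$-primary cohomology. Restriction to each of the Sylow subgroups above is bijective on $\ell$-primary cohomology: it is injective by transfer, and surjective because the subgroup is a retract. Now apply the five lemma to (\ref{MV}).
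\end{proof}

It remains to fix notation for the answers. Choose a basis of $H^1(\Gamma)$. Let $R$ be a ring given by generators and relations, whose generators of degree one belong to this basis and have zero products with one another. We say that $R$ \emph{describes} an ideal $J\subseteq H^{\ge2}(\Gamma)$ if there is a multiplicative isomorphism $R^{\ge2}\cong J$ under which these generators act as they do in $R$, while the other basis elements annihilate $J$. We say that $R$ describes an $\ell$-piece $Z$ if the same holds for $J=H^{\ge2}(Z)_{(\ell)}$.

Given rings $R_1,\dots,R_j$ of this kind, regard their generators of degree at least two as distinct. Write
\[
R_1\boxplus\dots\boxplus R_j
\]
for the ring with all their generators and relations, in which any two generators that do not lie in a common $R_i$ have product zero. Put $\Lambda(\sigma_k)=\Z[\sigma_k]/(\sigma_k^2)$. Thus $\Lambda(\sigma_1)$ describes the zero ideal.

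\begin{lemma}\label{sum}
Suppose that $H^1(\Gamma)\cdot H^1(\Gamma)=0$, that $H^{\ge2}(\Gamma)$ is a direct sum of ideals described by $R_1,\dots,R_j$, and that each basis element of $H^1(\Gamma)$ occurs in some $R_i$. Then $H^*(\Gamma)\cong R_1\boxplus\dots\boxplus R_j$.
\end{lemma}

\begin{proof}
The relations hold in $H^*(\Gamma)$, so there is a homomorphism from right to left. It is bijective in degrees $0$ and $1$. Every nonzero monomial on the right comes from a single $R_i$. In higher degrees $\bigoplus R_i^{\ge2}$ therefore maps onto the right side, and the composite map to $H^{\ge2}(\Gamma)$ is bijective.
\end{proof}

We say that $\Gamma$ \emph{splits} if the torsion of $H^2(\Gamma)$ maps onto $H^2(Y)$. Under the hypothesis of Lemma \ref{low} this is automatic for $z=0$. When $\Gamma$ splits, Lemmas \ref{model}--\ref{pieces} supply the decomposition required in Lemma \ref{sum}. There is one ideal for each piece, and there are $z$ further ideals, each described by $\Lambda(\sigma_2)$.

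\section{Initial Calculations}

We begin with the pieces whose Sylow subgroups are cyclic. Recall that when a Sylow $\ell$-subgroup is normal, the $\ell$-primary cohomology consists of the invariants in the cohomology of that subgroup \cite[III.10]{Br}. Put
\begin{gather*}
\rP_k=\Z[x_k]/(3x_k),\qquad \rE=\Z[x_3,x_4]/(3x_3,\,3x_4,\,x_3^2),\\
\rC_\ell(\sigma)=\Z[\sigma_1,x_2]/(\sigma^2,\,\ell x).
\end{gather*}

\begin{lemma}\label{cyclic}
A $3$-piece consisting of one vertex $\Z/3$ or $\St$ is described by $\rP_2$ or $\rP_4$, respectively. An edge $\Z/3$ joining two vertices $\St$ is described by $\rE$. A circle $\gamma$ of groups $\Z/\ell$ with trivial monodromy is described by $\rC_\ell(\sigma)$, provided $\sigma$ is the unique basis element of $H^1(\Gamma)$ whose value on $\gamma$ is prime to $\ell$.
\end{lemma}

\begin{proof}
We have $H^*(\Z/\ell)=\Z[x_2]/(\ell x)$. For $\ell=3$, the invariants of inversion are the polynomials in $x^2$. For the edge, the kernel of $\alpha$ in positive degrees is thus spanned by the powers of $x_4=(x^2,x^2)$, and its cokernel by the odd powers of $x$. Put $x_3=\delta(x)$. Then $x_3x_4^j=\pm\delta(x^{2j+1})$ by (\ref{prod}), and $x_3^2=0$ because there is nothing in degree six. These three pieces have $H^1=0$. The circle is $B(\Z/\ell)\times S^1$, to which the K\"unneth formula applies.
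\end{proof}

The next lemma is classical; compare \cite{A-M}. Put
\begin{align*}
\rD&=\Z[a_2,b_2,w_3]\big/\big(2a,\,2b,\,2w,\ w^2+ab(a+b)\big),\\
\rA&=\Z[w_3,p_4,q_6]\big/\big(2w,\,2p,\,2q,\ q^2+w^2q+w^4+p^3\big).
\end{align*}

\begin{lemma}\label{finite}
We have $H^*(\Dt)=\rD$, where $a,b$ is any basis of $H^2(\Dt)=\Hom(\Dt,\Z/2)$. In positive degrees $H^*(\Af)_{(2)}=\rA$, embedded in $\rD$ by $p=a^2+ab+b^2$ and $q=a^3+a^2b+b^3$.

For either group $G$, consider the restriction $H^k(G)_{(2)}\to\bigoplus_C H^k(C)$, $k>0$, where $C$ runs over the conjugacy classes of subgroups of order two. Its kernel consists of the multiples of $w$, and it is surjective for $k\ge3$.
\end{lemma}

\begin{proof}
By the K\"unneth formula, $2$ kills $H^{>0}(\Dt)$. Reduction mod 2 therefore identifies it with the image of $Sq^1$ in $H^*(\Dt;\F)=\F[\lambda,\mu]$. Put $a=\lambda^2$, $b=\mu^2$ and $w=\lambda\mu(\lambda+\mu)$. The map $Sq^1$ is $\F[a,b]$-linear and sends the basis $1,\lambda,\mu,\lambda\mu$ to $0,a,b,w$. This gives $\rD$.

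The automorphism $a\mapsto b\mapsto a+b$ fixes $p$, $q$ and $w$. As $p$ and $w^2$ are coprime, $\F[a,b]$ is free over $\F[p,w^2]$. The quotient $\F[a,b]/(p,w^2)$ has dimensions $1,2,2,1$ in polynomial degrees $0,1,2,3$, and it lifts equivariantly because $3$ is odd. The only nonzero invariant form of degree one or two is $p$, and the only nonzero invariant cubic in $(p,w^2)$ is $w^2$. So the invariants of the quotient are spanned by $1$ and $q$, and those of $\rD/2$ are free over $\F[p,w]$ on $1,q$. Expanding gives $q(q+w^2)=p^3+w^4$, and we obtain $\rA$.

The class $w$ has odd degree, so it vanishes on each $C$. A form in $a,b$ restricts by evaluation at $(1,0)$, $(0,1)$ and $(1,1)$. It vanishes at all three points exactly when $ab(a+b)=w^2$ divides it. This gives the kernel for $\Dt$. It also gives the kernel for $\Af$, since $f$ is invariant whenever $wf$ is. For $j\ge2$ the forms $a^{j-1}(a+b)$, $b^{j-1}(a+b)$ and $a^{j-1}b$ restrict to the three unit vectors. The monomials in $p,q$ occur in every even degree $k\ge4$ and take the value $1$. This proves surjectivity.
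\end{proof}

Three further $2$-pieces will occur. Each has two vertices, and at each vertex there is exactly one edge end for each conjugacy class of involutions.
\begin{itemize}
\item The \emph{segment}: two vertices $\Af$ joined by one edge.
\item The \emph{theta}: two vertices $\Dt$ joined by three edges. The edges match the involutions, and we use this matching to identify the two groups.
\item The \emph{lasso}: a first vertex $\Dt$ carrying a loop, joined by one edge to a second vertex $\Af$.
\end{itemize}
For the rest of this section $Z$ is one of these, and cohomology in degrees at least two means its $2$-primary part. Let $K=\ker\alpha$ be the ring of pairs of vertex classes that agree along the edges.

\begin{lemma}\label{key}
\begin{enumerate}
\item[(a)] $\rho\colon H^k(Z)\to K^k$ is bijective for $k=2$ and for $k\ge4$.
\item[(b)] $H^3(Z)=\Z/2\oplus\Z/4$, with respective generators $w$ and $t$ such that $\rho(w)=(w,w)$ and $\rho(t)=(0,w)$.
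\item[(c)] Each $\xi\in H^1(\Gamma)$ annihilates $H^{\ge3}(Z)$. For $\chi\in H^2(Z)$, regarded as a family of characters with values in $\Z/2$,
\[
\xi\chi=\Big(\sum_e\xi(g_e)\,\chi(c_e)\Big)\,2t .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In degrees at least three, Lemma \ref{finite} lets us prescribe the restrictions at all edge ends independently, so $\alpha$ is onto. Together with $H^1(C_e)=0$ this proves (a).

In degree two $\Af$ contributes nothing, and the values of a character of $\Dt$ on the involutions form an arbitrary triple with sum zero. In each of the three cases the image of $\alpha$ thus consists of the vectors in $\bigoplus_e\Z/2$ with sum zero. So $\rho$ maps $H^3(Z)$ onto $K^3=(\Z/2)^2$ with a kernel of order two, generated by $\delta$ of any vector with sum one.

An element of $H^3(Z)$ killed by $2$ is the integral Bockstein of some $\varphi\in H^2(Z;\F)$. On the four-group at a vertex $v$, the class $\varphi$ is a quadratic form $\varphi_v$ in $\lambda,\mu$. If $\epsilon_v$ is its coefficient of $\lambda\mu$, then
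\[
Sq^1\varphi_v=\epsilon_vw,\qquad
\epsilon_v=\varphi_v(1,0)+\varphi_v(0,1)+\varphi_v(1,1).
\]
Thus $\epsilon_v$ is the sum of the values of $\varphi$ on the edge ends at $v$. This holds also at a vertex $\Af$, where the three values are equal. Every edge has two ends, so $\sum_v\epsilon_v=0$. An element killed by $2$ therefore restricts to $(0,0)$ or $(w,w)$.

It follows that any lift $t$ of $(0,w)$ has order four, and that $2t$ generates the kernel of $\rho$ in degree three. The form $\lambda^2+\lambda\mu+\mu^2$ is invariant, so it extends to $\Af$. It has value $1$ on every involution, so by (\ref{MV}) it extends to $Z$. Its Bockstein is the required class $w$, and (b) follows. Part (c) follows from Lemma \ref{model}, the rule (\ref{prod}), and the description of $\delta$ just obtained.
\end{proof}

The summand $\Z/4$ was found by other means in \cite{S-V} and \cite{Be2}. Rahm and Fuchs \cite{R-F} make a related observation on the three subgroups of $\Dt$, in homology with $\Z/4$ coefficients.

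Lemma \ref{key} gives a test for presentations. Suppose that a presented ring maps to the cohomology of $Z$. Suppose also that in degrees at least two it is spanned by monomials whose images form a basis of $K$, all killed by $2$ except for $t$, which is killed by $4$. Then, by (a) and (b), the map is bijective in those degrees.

\begin{lemma}\label{double}
The segment is described by
\[
\rI=\rA[t_3]/(4t,\ t^2-wt).
\]
The cohomology of the theta agrees in degrees at least two with $\rD[t_3]/(4t,\ t^2-wt)$.
\end{lemma}

\begin{proof}
Let $R$ be $\rA/2$ or $\rD/2$. By Lemma \ref{finite}, $K$ consists of the pairs of elements of $R$ that are congruent modulo $w$. As $R$ is a domain, such a pair is uniquely of the form $(f,f)+(f',f')(0,w)$. Also $(0,w)^2=(w,w)(0,w)$. So the relations hold, and the test applies to the elements $f$ and $ft$, where $f$ runs through a monomial basis of $R$.
\end{proof}

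Let $\rT(\sigma,\tau)$ be the ring obtained from $\rD[t_3]/(4t,\ t^2-wt)$ by adjoining $\sigma_1$ and $\tau_1$, subject to
\[
\sigma a=\tau b=2t
\]
and the vanishing of every other product of $\sigma$ or $\tau$ with a generator.

\begin{lemma}\label{lasso}
Suppose that $H^1(\Gamma)=\Z\sigma$, where $\sigma$ has value $1$ on the loop of the lasso. Then the lasso is described by the ring $\rL(\sigma)$ with generators $\sigma_1,y_2,w_3,t_3,n_4,s_5,r_6$ and the following relations:
\begin{gather*}
2y=2w=4t=2n=2s=2r=0,\qquad yt=st=0,\qquad wt=t^2,\\
\begin{aligned}
w^2&=yn+t^2, & wr&=ns+tr,\\
ws&=yr, & sr&=yns+n^2(w+t),\\
s^2&=yn^2+y^2r,\qquad & r^2&=n^3+ynr+t^2r+t^4;
\end{aligned}
\end{gather*}
$\sigma y=2t$, and every other product of $\sigma$ with a generator is zero.
\end{lemma}

\begin{proof}
Choose $a,b$ so that the joining edge is the point $(a,b)=(0,1)$. The ends of the loop are then $(1,0)$ and $(1,1)$. Put $m=b(a+b)$. The pairs
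\[
y=(a,0),\qquad n=(m,p),\qquad s=(wb,0),\qquad r=(mb,q)
\]
lie in $K$, and so define classes on $Z$. By Lemma \ref{key}(a) the product relations not involving $\sigma$ can be checked in each coordinate. In the first they follow from $w^2=am$ and $b^2=ab+m$. In the second they are trivial or are the relation of $\rA$. The other relations come from Lemma \ref{key}.

The ring $\rD/2$ is free over $\F[a,m]$ on $1,b,w,wb$. A homogeneous element has equal values at the ends of the loop exactly when $m$ divides its coefficient of $b$. The first coordinates of elements of $K$ are therefore the $\F[a,m]$-combinations of $1,mb,w,wb$. By Lemma \ref{finite}, the elements of $K$ with first coordinate zero form $0\times w\rA$. Hence $K$ has as a basis the monomials
\[
y^in^j\cdot\{1,r,w,s\},\qquad t^{i+1}n^j\cdot\{1,r\}\qquad(i,j\ge0).
\]
These also span $\rL(\sigma)$ in degrees at least two. Indeed, the six relations for the products of $w,s,r$ show that the first family spans modulo $t$. The relations for $yt$, $st$, $wt$ and $r^2$ show that the second family spans the ideal $(t)$. So the test applies.
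\end{proof}

\section{The Bianchi Groups $\G2$ and $\G6$}

From now on each proof quotes a decomposition of the group and reads off its pieces. The decompositions are the ones used in \cite{Be2}. The notation $T\colon(f,g)\mapsto(f',g')$ means the HNN extension over the free product $\langle f\rangle*\langle g\rangle$ with $T^{-1}fT=f'$ and $T^{-1}gT=g'$.

Two checks are the same in every case. First, the hypothesis of Lemma \ref{low} is visible from the relations. Second, every circle has trivial monodromy. For $\ell=2$ this is automatic. For the circles with $\ell=3$, send the generators called $S$, $R$, $V$ to $1\in\Z/3$ and the involutions to $0$. This defines nonzero characters of the vertex groups of the circle which agree along its edges.

\begin{theorem}
$H^*(\G2)\cong\rL(\sigma)\boxplus\rC_3(\sigma)$.
\end{theorem}

\begin{proof}
By \cite{Fl}, $\G2$ is obtained by amalgamating $\langle A,M\rangle\cong\Dt$ and
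\[
\langle S,V\mid S^3=V^3=(SV^2)^2=1\rangle\cong\Af
\]
along $AM=SV^2$, and then adjoining $U\colon(A,S)\mapsto(M,V)$. The edges $AM\xrightarrow{1}SV^2$ and $A\xrightarrow{U}M$ form a lasso. The edge $S\xrightarrow{U}V$ is a circle. Since $z=0$, the group splits. Take $\sigma(U)=1$ and apply Lemmas \ref{lasso}, \ref{cyclic} and \ref{sum}.
\end{proof}

\begin{theorem}
$H^*(\G6)\cong\rI\boxplus\rC_2(\tau)\boxplus\rC_3(\tau)\boxplus\Lambda(\sigma_1)\boxplus\Lambda(\sigma_2)$.
\end{theorem}

\begin{proof}
Let $A,B,M$ have order two and $S,R,SB,RB$ order three, so that $\langle B,S\rangle\cong\langle B,R\rangle\cong\Af$. By \cite{Fl}, $\G6$ is obtained by amalgamating $\langle A\rangle*\langle B,S\rangle$ and $\langle M\rangle*\langle B,R\rangle$ over $\langle B\rangle*\langle AS=MR\rangle\cong\Z/2*\Z$, and then adjoining
\[
U\colon(A,S)\mapsto(M,R),\qquad W\colon(M,RB)\mapsto(A,SB).
\]
The $2$-pieces are the segment $B\xrightarrow{1}B$ and the circle $A\xrightarrow{U}M\xrightarrow{W}A$. The $3$-piece is the circle with edges $S\xrightarrow{U}R$ and $RB\xrightarrow{W}SB$. Here $z=1$. A family of characters that agrees along the edges respects $AS=MR$, so the group splits.

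Let $\sigma$ and $\tau$ take the values $(1,-1)$ and $(0,1)$ on $(U,W)$. On both circles $\sigma$ has value $0$ and $\tau$ has value $1$. Apply Lemmas \ref{double}, \ref{cyclic} and \ref{sum}.
\end{proof}

\section{The Bianchi Groups $\G1$, $\G3$, $\G5$, $\G7$, $\G{10}$, and $\G{11}$}

Each proof below concludes by Section 3 and Lemma \ref{sum}.

\begin{theorem}
$H^*(\G1)\cong\rA\boxplus\rD\boxplus\rE$.
\end{theorem}

\begin{proof}
Let $A,C$ have order three and $B,D,AC,AD,BC,BD$ order two. By \cite{F},
\[
\G1=\big(\langle A,C\rangle*_{\langle A\rangle}\langle A,D\rangle\big)
*_{\langle C\rangle*\langle D\rangle}
\big(\langle B,C\rangle*_{\langle B\rangle}\langle B,D\rangle\big),
\]
where the four finite groups are $\Af,\St,\St,\Dt$ in the order written. There are no stable letters and $z=0$. One $2$-piece is the vertex $\Af$. The other is the path with edges $D$ and $B$, which retracts to the vertex $\Dt$. The edges $A$ and $C$ form the $3$-piece, a subdivided edge joining the two vertices $\St$.
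\end{proof}

\begin{theorem}
$H^*(\G3)\cong\rI\boxplus\rP_2\boxplus\rP_4$.
\end{theorem}

\begin{proof}
By \cite{M,S-V}, $\G3$ acts on a contractible $2$-complex with quotient a triangle. The face has trivial stabilizer, and the vertex stabilizers are $\Af,\Af,\St$. The edge between the vertices $\Af$ has stabilizer $\Z/3$, and the other two edges have stabilizer $\Z/2$.

Let $Y$ be the space of this graph of groups. Up to homotopy, the Borel construction $B\G3$ is $Y$ with one $2$-cell attached once around the triangle. The map $H^1(Y)\to H^2(B\G3,Y)$ is thus an isomorphism $\Z\to\Z$. Hence $H^1(\G3)=0$ and $H^{\ge2}(\G3)\cong H^{\ge2}(Y)$, and Lemma \ref{pieces} applies. The $2$-piece is a subdivided segment. The $3$-pieces are an edge that retracts to a vertex $\Z/3$, and the vertex $\St$.
\end{proof}

\begin{theorem}
$H^*(\G5)\cong\rT(\sigma,\tau)\boxplus\rC_3(\tau)\boxplus\Lambda(\sigma_2)$.
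\end{theorem}

\begin{proof}
Let $\langle A,B\rangle\cong\langle M,B\rangle\cong\Dt$, and let $S,R$ have order three. By \cite{Fl}, $\G5$ is obtained by amalgamating $\langle A,B\rangle*\langle S\rangle$ and $\langle M,B\rangle*\langle R\rangle$ over $\langle B\rangle*\langle AS=MR\rangle\cong\Z/2*\Z$, and then adjoining
\[
U\colon(A,S)\mapsto(M,R),\qquad W\colon(MB,R)\mapsto(AB,S).
\]
The edges $B\xrightarrow{1}B$, $A\xrightarrow{U}M$ and $MB\xrightarrow{W}AB$ form a theta. The $3$-piece is the circle $S\xrightarrow{U}R\xrightarrow{W}S$. As for $\G6$, we have $z=1$ and the group splits. Define $\sigma,\tau$ as in that case, so that their values on the circle are $0,1$.

On the theta, Lemma \ref{key}(c) gives $\sigma\chi=\chi(B)\,2t$ and $\tau\chi=\chi(AB)\,2t$. Taking $a,b$ dual to $B,AB$, we see that $\rT(\sigma,\tau)$ describes this piece.
\end{proof}

\begin{theorem}
$H^*(\G7)\cong\rC_2(\sigma)\boxplus\rE$ and $H^*(\G{11})\cong\rI\boxplus\rC_3(\sigma)$.
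\end{theorem}

\begin{proof}
Let $A,M$ have order two and $S,V$ order three. Let $AV$ and $SM$ have order two for $d=7$ and order three for $d=11$. Thus $\langle A,V\rangle$ and $\langle S,M\rangle$ are copies of $\St$ for $d=7$ and of $\Af$ for $d=11$. By \cite{F}, $\Gamma_d$ is obtained by amalgamating them along $AV=SM$, and then adjoining $U\colon(A,S)\mapsto(M,V)$. So $z=0$, and the two vertices are joined by the edges
\[
AV\xrightarrow{1}SM,\qquad A\xrightarrow{U}M,\qquad S\xrightarrow{U}V.
\]
For $d=7$ the first two form a circle with $\ell=2$, and the third is an edge $\Z/3$ between two vertices $\St$. For $d=11$ the first and third form a circle with $\ell=3$, and the second is a segment. Take $\sigma(U)=1$.
\end{proof}

\begin{theorem}
$H^*(\G{10})\cong\rT(\sigma,\tau)\boxplus\rC'(\eta)\boxplus\Lambda(\sigma_2)$, where
\[
\rC'(\eta)=\Z[\eta_1,x_2]/(\eta^2,\ 3\eta x,\ 3x^2).
\]
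\end{theorem}

\begin{proof}
Let $\langle A,B\rangle\cong\langle A,L\rangle\cong\Dt$, and let $S$ have order three. By \cite{Fl}, $\G{10}$ is obtained from $\big(\langle A,B\rangle*_{\langle A\rangle}\langle A,L\rangle\big)*\langle S\rangle$ by three HNN extensions, over $\Z$, $\Z/2*\Z$ and $\Z/2*\Z/3$:
\begin{align*}
D&\colon ALS\mapsto S^{-1}AB,\\
U&\colon(DABD^{-1},\ LDS^{-1}D^{-1})\mapsto(D^{-1}ALD,\ BD^{-1}S^{-1}D),\\
W&\colon(B,\ D^{-1}SD)\mapsto(U^{-1}LU,\ U^{-1}DSD^{-1}U).
\end{align*}
The edges $A\xrightarrow{1}A$, $AB\xrightarrow{g_1}AL$ and $B\xrightarrow{g_2}L$ form a theta, and $S\xrightarrow{g_3}S$ is a circle. Their labels are
\[
g_1=D^{-1}UD^{-1},\qquad g_2=WU^{-1},\qquad g_3=DWU^{-1}D.
\]
We choose the following basis of $H^1(\G{10})$.
\[
\begin{array}{c|ccc|rrr}
 &D&U&W&g_1&g_2&g_3\\ \hline
\sigma&0&1&1&1&0&0\\
\tau&1&0&1&-2&1&3\\
\eta&1&0&0&-2&0&2
\end{array}
\]
By Lemma \ref{key}(c), the theta is described by $\rT(\sigma,\tau)$ with $a,b$ dual to $AB,B$. The circle is described by $\rC_3(\eta)$.

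Here $z=2$, and the group does not split. A family $\chi\in H^2(Y)$ has $\chi(B)=\chi(L)$. It respects the second relation of $U$ automatically, but it respects the relation of $D$ exactly when $\chi(S)=-\chi(S)$, that is, when $\chi(S)=0$. By Lemma \ref{low}(b), the torsion of $H^2(\G{10})$ maps isomorphically onto $H^2(Y)_{(2)}$. The kernel of $H^2(\G{10})\to H^2(Y)_{(2)}$ is therefore a complement $\Z^2$ to the torsion. By Lemma \ref{model} it maps onto $H^2(Y)_{(3)}=\Z/3$. Choose a basis $x,\sigma_2$ of it so that $x$ maps to a generator and $\sigma_2$ maps to zero.

Products of degree at least three can be computed on $Y$. So $H^{\ge2}(\G{10})$ is the direct sum of three ideals: the $2$-primary torsion, the sum of $\Z x$ and the $3$-primary torsion, and $\Z\sigma_2$. They are described by the three rings in the statement.
\end{proof}

\begin{remark}\label{compare}
The $2$-primary and $3$-primary rings considered in \cite{Be2} are obtained from ours by factoring out the torsion at the other prime. Berkove's generators of order two correspond to ours as follows.
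\[
\begin{array}{ll}
\text{segment:}&(y_3,y_4,y_6,z_6,y_7,y_9)=(w,p,q,wt,pt,qt),\\
\text{theta:}&(y_2,z_2,y_3,y_5,z_5,y_6)=(a,b,w,at,bt,wt),\\
\text{lasso:}&(y_2,y_3,y_4,y_5,y_6,y_7)=(y,w,n,s,r,nt).
\end{array}
\]
His tables of relations for $\Af*_{\Z/2}\Af$, $\G5$ and $\G2$ follow by substitution. The theorems above differ from those of the arXiv version of \cite{Be2} in three respects.
\begin{enumerate}
\item For $d=2,3,5,6,10,11$ the class of order four is there said to have trivial products. In fact every class of order four restricts to $w$ on some four-group, so it is not nilpotent.
\item For $d=5,10$ the classes of degree one are there said to annihilate the $2$-primary torsion. In fact $\sigma a=\tau b=2t\ne0$.
\item For $d=10$ the class $x_2$ is there said to have order three. It has infinite order, although $x^2$ and $\eta x$ have order three. This agrees with the value $H_1(\G{10})=\Z^3\oplus(\Z/2)^2$ found in \cite{R-F}. In particular, the torsion in $H^*(\G5)$ and the torsion in $H^*(\G{10})$ differ, but only in degree two.
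\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{A-M} A. Adem and R. J. Milgram, \textit{Cohomology of Finite Groups}, Springer, 1994.

\bibitem{Be1} E. Berkove, \textit{The mod-2 cohomology of the Bianchi groups}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4585--4602.

\bibitem{Be2} E. Berkove, \textit{The integral cohomology of the Bianchi groups}, arXiv:math/0209390 (2002); journal version, Trans. Amer. Math. Soc. \textbf{358} (2006), 1033--1049.

\bibitem{Br} K. S. Brown, \textit{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{F} B. Fine, \textit{Algebraic Theory of the Bianchi Groups}, Marcel Dekker, 1989.

\bibitem{Fl} D. Fl\"oge, \textit{Zur Struktur der $PSL_2$ \"uber einigen imagin\"ar-quadratischen Zahlringen}, Math. Z. \textbf{183} (1983), 255--279.

\bibitem{H} A. Hatcher, \textit{Algebraic Topology}, Cambridge University Press, 2002.

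\bibitem{M} E. Mendoza, \textit{Cohomology of $PGL_2$ over Imaginary Quadratic Integers}, Bonner Math. Schriften 128, 1980.

\bibitem{R1} A. D. Rahm, \textit{The homological torsion of $PSL_2$ of the imaginary quadratic integers}, Trans. Amer. Math. Soc. \textbf{365} (2013), 1603--1635; arXiv:1108.4608.

\bibitem{R2} A. D. Rahm, \textit{Accessing the cohomology of discrete groups above their virtual cohomological dimension}, J. Algebra \textbf{404} (2014), 152--175; arXiv:1112.4262.

\bibitem{R-F} A. D. Rahm and M. Fuchs, \textit{The integral homology of $PSL_2$ of imaginary quadratic integers with non-trivial class group}, J. Pure Appl. Algebra \textbf{215} (2011), 1443--1472; arXiv:0903.4517.

\bibitem{S-V} J. Schwermer and K. Vogtmann, \textit{The integral homology of $SL_2$ and $PSL_2$ of Euclidean imaginary quadratic integers}, Comment. Math. Helv. \textbf{58} (1983), 573--598.

\bibitem{Se} J.-P. Serre, \textit{Trees}, Springer, 1980.

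\bibitem{So} C. Soul\'e, \textit{The cohomology of $SL_3(\Z)$}, Topology \textbf{17} (1978), 1--22.

\bibitem{Sp} E. Spanier, \textit{Algebraic Topology}, Springer, 1989 reprint.

\end{thebibliography}

\end{document}
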